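\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{assumptions}[equation]{Assumptions}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\coH}{\mathrm{H}}
\newcommand{\rGr}{\operatorname{Gr-\negmedspace}}
\newcommand{\rgr}{\operatorname{gr-\negmedspace}}
\newcommand{\rQgr}{\operatorname{Qgr-\negmedspace}}
\newcommand{\rqgr}{\operatorname{qgr-\negmedspace}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
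\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\naive}{na{\"\i}ve}

\begin{document}
\title[A short proof for na{\"\i}ve blowups]{A Short Proof of the Rogalski--Stafford Theorem on Na{\"\i}ve Blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rogalski and Stafford described the algebra $R$ obtained by \naive ly blowing up a projective variety at a saturating zero-dimensional subscheme. Among other things, $R$ is noetherian without being strongly noetherian, and its point modules have no fine moduli scheme. We give a short proof of all nine parts of their theorem, under the original hypotheses.

The central step is a vanishing theorem, which they obtained from intersection theory and estimates for the separation of points. Here it follows from a dimension count, once the cohomology in question is viewed as an $R$-bimodule. The failure of the strong noetherian property is seen directly, over an explicit principal ideal domain.
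\end{abstract}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}

Keeler, Rogalski and Stafford \cite{KRS} introduced \naive\ blowups to give a geometric explanation of some examples of Rogalski \cite{Ro}. They worked with one reduced point and a very ample sheaf. The classification of surfaces in \cite{RS2} needs a zero-dimensional subscheme and an arbitrary $\sigma$-ample sheaf, and Rogalski and Stafford treated that case in \cite{RS}. Our purpose is to give a much shorter proof of the main theorem of \cite{RS}. We first fix the terminology needed to state it.

Let $k$ be an algebraically closed field and $A$ a noetherian connected graded $k$-algebra. The category of finitely generated graded right $A$-modules is written $\rgr A$, and its quotient by the finite dimensional modules is written $\rqgr A$. One calls $A$ \emph{strongly noetherian} if $A_C=A\otimes_kC$ is noetherian whenever $C$ is a commutative noetherian $k$-algebra. A cyclic graded module $M$, generated in degree zero, is a \emph{point module} if $\dim_kM_n=1$ for every $n\geq0$. If this is required only for $n\gg0$, the image of $M$ is called a \emph{point module in $\rqgr A$}.

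Now take an integral projective $k$-scheme $X$, an automorphism $\sigma$, an invertible sheaf $\mc L$, and a zero-dimensional subscheme $Z$ with ideal sheaf $\mc I$. Write $\mc F^\sigma=\sigma^*\mc F$ and put
\[
\mc L_n=\mc L\otimes\mc L^\sigma\otimes\cdots\otimes\mc L^{\sigma^{n-1}},\qquad
\mc I_n=\mc I\,\mc I^\sigma\cdots\mc I^{\sigma^{n-1}},\qquad
\mc R_n=\mc I_n\otimes\mc L_n .
\]
The products $\mc R_n\otimes\mc R_m^{\sigma^n}\to\mc R_{n+m}$ make $\mc R=\bigoplus_{n\geq0}\mc R_n$ a \emph{bimodule algebra}. Its ring of sections $R=\bigoplus_{n\geq 0}\coH^0(X,\mc R_n)$ is the \emph{\naive\ blowup algebra}. The sheaf $\mc L$ is \emph{$\sigma$-ample} if, for each coherent $\mc F$ and all $n\gg0$, the sheaf $\mc F\otimes\mc L_n$ is globally generated and has no higher cohomology. The scheme $Z$ is \emph{saturating} if the orbit $\{\sigma^i(c):i\in\ZZ\}$ of each $c\in Z$ is \emph{critically dense}: it is infinite, but meets every proper closed subset of $X$ in a finite set.

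\begin{theorem}[{\cite[Theorem~1.1]{RS}}]\label{mainthm}
Suppose that $d=\dim X\geq2$, that $\mc L$ is $\sigma$-ample, and that $Z$ is non-empty and saturating. Then:
\begin{enumerate}
\item There is an equivalence $\rqgr R\simeq\rqgr\mc R$, and the latter category does not depend on $\mc L$.
\item $R$ is a left and right noetherian domain.
\item $R$ is not strongly noetherian.
\item The Goldie torsion objects of $\rqgr R$ form a category equivalent to that of the torsion coherent sheaves on $X$.
\item The simple objects of $\rqgr R$ are precisely the point modules in $\rqgr R$, and their isomorphism classes correspond bijectively to the closed points of $X$.
\item No scheme locally of finite type parametrizes the point modules in $\rqgr R$. If $R_1\neq0$, the same holds for the point modules in $\rgr R$.
\item The cohomological dimension of $\rqgr R$ is finite. If $X$ is smooth, so is its homological dimension.
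\item $\coH^1(R)=\Ext^1_{\rqgr R}(R,R)$ is infinite dimensional, and $R$ has no balanced dualizing complex.
\item For every non-empty open affine $U\subset X$, the $R\otimes\OO_X(U)$-module $\mc R(U)=\bigoplus\mc R_n(U)$ is finitely generated but is not generically flat over $\OO_X(U)$.
\end{enumerate}
\end{theorem}

The remaining terms are defined in the sections where they are used. Parts (1) and (2) are proved in Theorem~\ref{equivalence}, part (4) in Theorem~\ref{GT}, part (5) in Corollary~\ref{simples}, and parts (7) and (8) in Theorems~\ref{dimensions} and~\ref{H1}. Parts (9), (3) and (6) are Theorems~\ref{flatness}, \ref{not-strong} and~\ref{no-moduli}, respectively.

As in \cite{RS}, the main difficulty lies in the following statement.

\begin{proposition}\label{ample-intro}{\rm(Theorem~\ref{ampleness})}
Under the hypotheses of Theorem~\ref{mainthm}, if $\mc F$ is coherent and $n\gg0$, then $\mc F\otimes\mc R_n$ is globally generated and has no higher cohomology.
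\end{proposition}

The proof in \cite[Section~3]{RS} uses Bertini's and B\'ezout's theorems to show that an orbit visits hyperplane sections sparsely, with uniform bounds. From this it estimates how many points $\mc L_n$ separates. It then applies Fujita's vanishing theorem and Keeler's bound for the regularity of a tensor product. Later work, such as \cite{Si,NS}, quotes the result, and we know of no other proof in this generality.

We use none of these tools. Instead we consider
\[
H=\bigoplus_{n\geq0}\ \bigoplus_{i>0}\coH^i(X,\mc R_n)
\]
as an $R$-bimodule. Saturation shows at once that multiplication by a nonzero homogeneous element of $R$, on either side, is surjective on $H$ in large degree. Using the left action, it follows that $H$ is finitely generated over some $k[f]$ and so has bounded Hilbert function. Since the Hilbert function of $R$ is unbounded, some $g\neq0$ kills the generators on the right. Thus $Hg=0$, although $Hg$ equals $H$ in large degree. So $H$ vanishes in large degree.

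There are three further simplifications. First, we describe the Goldie torsion $\mc R$-modules before proving that $\mc R$ is noetherian, and the latter fact then takes a few lines. Second, one easy formula for homomorphisms (Lemma~\ref{hom}) serves for parts (4), (5), (7) and (8). In particular, the generalized \naive\ blowups and maximal torsion extensions, which \cite{RS} uses for part (5), are not needed. Third, part (3) is proved with an explicit principal ideal domain, in place of the generic flatness theorem of Artin, Small and Zhang \cite{ASZ}.

Several ingredients are due to others. Lemma~\ref{stable} is \cite[Lemma~6.1]{KRS} and \cite[Lemma~4.1]{RS}, and Lemma~\ref{hom} is a special case of \cite[Lemma~4.7]{RS}. The passage from $\mc R$ to $R$ in Theorem~\ref{equivalence} is the argument of \cite{AV,VB}. The comparison of $\mc R$ with $\bigoplus\mc L_n$ in Section~\ref{cohomology}, and the outline of the proofs of parts (6) and (9), follow \cite{KRS,RS}. All of these are proved afresh below. Cohomology was treated as a module over the section ring, for a different class of algebras, by Rogalski and Sierra \cite{RSi}. The annihilator step in the argument above is familiar from Borho's lemma on the growth of bimodules \cite[Chapter~5]{KL}. The domain used for part (3) is a Kronecker function ring \cite[Section~32]{Gi}, and it plays the role of the infinite affine blowups of \cite{ASZ}.

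Apart from textbook facts about sheaves and abelian categories, we quote only the following results.
\begin{enumerate}
\item[(a)] \cite[Theorem~1.2 and Corollary~5.1]{Ke} A $\sigma$-ample invertible sheaf on a projective scheme is also $\sigma^{-1}$-ample.
\item[(b)] \cite[Theorem~1.8.5]{La} If $\OO_X(1)$ is very ample and a coherent sheaf $\mc F$ has $\coH^i(X,\mc F(-i))=0$ for all $i>0$, then $\mc F$ is globally generated.
\item[(c)] A noetherian connected graded algebra $A$ with a balanced dualizing complex satisfies the condition $\chi$ \cite[Theorem~4.2]{YZ}, and $\chi$ implies that $\dim_k\coH^i(A)<\infty$ for all $i$ \cite[Theorem~7.4]{AZ}.
\end{enumerate}
All three are also used in \cite{RS}, and (c) is needed only for the last clause of part (8).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and background material}\label{definitions}

This section describes $\mc R$-modules in concrete terms and shows that $\mc R$ is noetherian. The following conventions apply to the rest of the paper.

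\begin{assumptions}\label{convention}
The data $(X,\sigma,\mc L,Z)$ satisfy the hypotheses of Theorem~\ref{mainthm}. We fix a very ample sheaf $\OO_X(1)$ and set $K=k(X)$ and $Z_j=\sigma^{-j}(\Supp Z)$, so that $Z_j$ is the support of $\OO_X/\mc I^{\sigma^j}$. We embed $\mc L$ in the constant sheaf $K$, and define $\mc L_n$ for $n<0$ so that $\mc L_n\mc L_m^{\sigma^n}=\mc L_{n+m}$ for all $n,m\in\ZZ$.
\end{assumptions}

Thus $\mc R_n\mc R_m^{\sigma^n}=\mc R_{n+m}$ inside $K$, and the product of $f\in R_n$ and $g\in R_m$ is $f g^{\sigma^n}$. In other words, $R$ is a graded subring of the skew polynomial ring $K[t;\sigma]$. In particular it is a domain.

\begin{lemma}\label{points}
\begin{enumerate}
\item A proper closed subset of $X$ meets only finitely many $Z_j$.
\item The points of each $Z_j$ are smooth points of $X$.
\item For a closed point $x$, the stalk $(\mc I_n)_x$ is independent of $n\gg0$. If $x\in Z_j$ with $0\leq j<n$, this stalk is not principal.
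\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) restates saturation. The singular locus is a $\sigma$-stable proper closed subset, so (1) gives (2). Applying (1) to $\{x\}$ gives the first claim of (3). In the second, $(\mc I_n)_x$ is an $\mf m_x$-primary ideal in a local ring of dimension $d\geq2$.
\end{proof}

As in \cite[Section~2]{RS}, a graded right \emph{$\mc R$-module} is a family $\mc M=\bigoplus_{n\in\ZZ}\mc M_n$ of quasi-coherent sheaves with associative, unital maps $\mc M_n\otimes\mc R_m^{\sigma^n}\to\mc M_{n+m}$. These modules form a Grothendieck category $\rGr\mc R$. If we put $\ol{\mc M}_n=\mc M_n\otimes\mc L_n^{-1}$, the structure maps become
\begin{equation}\label{untwist}
\ol{\mc M}_n\otimes\mc I_m^{\sigma^n}\longrightarrow\ol{\mc M}_{n+m},
\end{equation}
in which $\mc L$ no longer appears.

We need two kinds of examples. A quasi-coherent sheaf $\mc F$ gives the module $\wt{\mc F}=\bigoplus_{n\geq0}\mc F\otimes\mc L_n$, for which \eqref{untwist} is the multiplication map $\mc F\otimes\mc I_m^{\sigma^n}\to\mc F$. For $a\in\ZZ$, the \emph{shift} $\mc R[-a]$ has component $\mc R_{n-a}^{\sigma^a}$ in degree $n\geq a$ and is zero in lower degrees. When $a\geq0$ it is a submodule of $\wt{\mc L_a^{-1}}$. Giving a module map $\mc G\otimes\mc R[-a]\to\mc M$ is the same as giving a sheaf map $\mc G\to\mc M_a$.

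A module is \emph{coherent} if it is generated by finitely many coherent subsheaves of its components. Equivalently, each $\mc M_n$ is coherent, $\mc M_n=0$ for $n\ll0$, and $\mc M_n$ generates the tail $\mc M_{\geq n}$ for $n\gg0$. For such a module, \eqref{untwist} is surjective at the generic point of $X$ for $n\gg0$, and hence is bijective there for $n\gg0$. The eventual rank of the sheaves $\mc M_n$ will be called the \emph{rank} of $\mc M$.

\begin{lemma}\label{stable}
A coherent module $\mc M$ of rank zero is noetherian, and is isomorphic in large degree to $\wt{\mc T}$ for some torsion coherent sheaf $\mc T$. Conversely, every such $\wt{\mc T}$ is coherent of rank zero.
\end{lemma}

\begin{proof}
Choose $a$ so that $\mc M_a$ is a torsion sheaf generating $\mc M_{\geq a}$. All later components are supported on the proper closed set $Y=\Supp\mc M_a$. Choose $b\geq a$ with $Y\cap Z_n=\emptyset$ for all $n\geq b$. For these $n$ the ideal $\mc I_m^{\sigma^n}$ is trivial near $Y$, so $\mc M_{\geq b}$ is simply a chain of surjections
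\[
\ol{\mc M}_b\twoheadrightarrow\ol{\mc M}_{b+1}\twoheadrightarrow\cdots .
\]
As $\ol{\mc M}_b$ is noetherian, these maps are eventually isomorphisms, and this defines $\mc T$. In large degree a submodule of $\mc M$ is an ascending chain of subsheaves of $\mc T$. The chain stabilizes, so every submodule is coherent and $\mc M$ is noetherian. The converse holds because $\mc T\mc I^{\sigma^n}=\mc T$ for $n\gg0$.
\end{proof}

\begin{proposition}\label{noetherian}
Every coherent $\mc R$-module is noetherian.
\end{proposition}

\begin{proof}
A coherent module is a quotient of a finite sum of modules $\mc G\otimes\mc R[-a]$ with $\mc G$ invertible. A nonzero submodule of $\mc G\otimes\mc R[-a]$ is nonzero in all large degrees, so the quotient by it has rank zero and is noetherian by Lemma~\ref{stable}. Hence $\mc G\otimes\mc R[-a]$ is noetherian.
\end{proof}

The coherent modules therefore form an abelian category $\rgr\mc R$. Its quotient by the modules that vanish in large degree is $\rqgr\mc R$. The quotient of $\rGr\mc R$ by the unions of such modules is $\rQgr\mc R$, and $\rQgr R$ is defined in the same way. We use the same symbol for a module and for its image in a quotient category. By \eqref{untwist}, none of the categories attached to $\mc R$ depends on $\mc L$.

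Finally, we record how to change sides.

\begin{remark}\label{opposite}
By Keeler's theorem (a), the data $(X,\sigma^{-1},\mc L^{\sigma^{-1}},\sigma(Z))$ also satisfy Assumptions~\ref{convention}. The associated bimodule algebra $\mc R'$ has $\mc R'_n=\mc R_n^{\sigma^{-n}}$. Pulling back along $\sigma^{-n}$ in degree $n$ gives an anti-isomorphism $g\mapsto g'$ from $R$ to the section ring $R'$ of $\mc R'$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ampleness}\label{ample-section}

The object of this section is the following theorem. Its case $\mc M=\mc F\otimes\mc R$ is Proposition~\ref{ample-intro}.

\begin{theorem}\label{ampleness}
Let $\mc M$ be a coherent $\mc R$-module. For $n\gg0$, the sheaf $\mc M_n$ is globally generated and $\coH^i(X,\mc M_n)=0$ for all $i>0$.
\end{theorem}

We start with a crude count of sections.

\begin{lemma}\label{growth}
If $\mc G$ is invertible, then $\dim_k\coH^0(X,\mc G\otimes\mc R_n)\to\infty$ as $n\to\infty$.
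\end{lemma}

\begin{proof}
Choose $r\geq1$ so that $\mc L_r(-1)$ is globally generated. Then $\mc L_r$ is very ample. Choose $s_0$ so that $\mc G\otimes\mc L_s$ is globally generated for $s\geq s_0$, and write $n=s+jr$ with $s_0\leq s<s_0+r$. Then $\mc G\otimes\mc L_n$ is the tensor product of $\mc G\otimes\mc L_s$ with $j$ very ample sheaves. Trivialize all these sheaves at a smooth point $x$. The sections of each very ample factor span $\OO_{X,x}/\mf m_x^2$, so the sections of the product span $\OO_{X,x}/\mf m_x^{j+1}$. Hence $\dim_k\coH^0(X,\mc G\otimes\mc L_n)\geq\binom{j+d}{d}$, which grows at least quadratically in $n$.

On the other hand, let $e=|Z_0|$ and choose $q$ with $\mf m_c^q\subseteq\mc I_c$ for all $c\in Z_0$. No point lies in more than $e$ of the sets $Z_i$. So $\OO_X/\mc I_n$ is supported at no more than $en$ smooth points $y$, and is killed at each by $\mf m_y^{eq}$. Its length is therefore $O(n)$, and the result follows.
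\end{proof}

\begin{corollary}\label{devissage}
A coherent module $\mc M$ of positive rank contains a copy of $\mc R[-b]$ for some $b\geq0$. Consequently, every coherent module has a finite filtration in which each factor is either such a shift or of rank zero.
\end{corollary}

\begin{proof}
Take $a\geq0$ so large that \eqref{untwist} is bijective at the generic point for all $n\geq a$, and choose an invertible subsheaf $\mc G\subseteq\mc M_a$. The induced map $\mc G\otimes\mc R[-a]\to\mc M$ is injective at the generic point in each degree, and hence is injective. By Lemma~\ref{growth}, applied to $\mc G^{\sigma^{-a}}$, some component $\mc G\otimes\mc R_{b-a}^{\sigma^a}$ has a nonzero section. Multiplication by this section embeds $\mc R[-b]$ in $\mc G\otimes\mc R[-a]$. The second claim follows by induction on the rank.
\end{proof}

The next lemma takes the place of the estimates in \cite[Section~3]{RS}.

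\begin{lemma}\label{bimodule}
Let $A$ be a graded $k$-algebra with $\dim_kA_n\to\infty$, and let $H=\bigoplus_{n\geq0}H_n$ be a graded $A$-bimodule with finite dimensional components. Suppose that, for every nonzero homogeneous $f\in A$, both $fH$ and $Hf$ equal $H$ in large degree. Then $H_n=0$ for $n\gg0$.
\end{lemma}

\begin{proof}
Fix a nonzero homogeneous $f$ of positive degree. Since $H/fH$ is finite dimensional, there are homogeneous $h_1,\dots,h_s\in H$ such that the elements $f^ih_j$ span $H$. For each $j$, at most one of these elements has a given degree. So $\dim_kH_n\leq s$ for all $n$.

Choose $m$ with $\dim_kA_m>s^2$. The linear map $g\mapsto(h_1g,\dots,h_sg)$ sends $A_m$ to a space of dimension at most $s^2$, so it kills some $g\neq0$. Then $(f^ih_j)g=0$ for all $i,j$, whence $Hg=0$. But $Hg$ equals $H$ in large degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ampleness}]
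If $\mc M$ has rank zero, then $\mc M_n\cong\mc T\otimes\mc L_n$ for $n\gg0$ by Lemma~\ref{stable}. In this case the vanishing follows from the $\sigma$-ampleness of $\mc L$.

Next consider $\mc M=\mc R$. Set $H_n=\bigoplus_{i>0}\coH^i(X,\mc R_n)$ and $H=\bigoplus_{n\geq0}H_n$. An element $f\in R_m$ acts on the left and on the right of $H$ by
\[
\coH^i(X,\mc R_n)\xrightarrow{\ (\sigma^m)^*\ }\coH^i(X,\mc R_n^{\sigma^m})\xrightarrow{\ f\ }\coH^i(X,\mc R_{m+n})
\qquad\text{and}\qquad
\coH^i(X,\mc R_n)\xrightarrow{\ f^{\sigma^n}\ }\coH^i(X,\mc R_{n+m}).
\]
Left multiplication by $f\in R_m$ commutes with right multiplication by $g\in R_\ell$: on $H_n$, both composites are $(\sigma^m)^*$ followed by multiplication by the rational function $fg^{\sigma^{m+n}}$. So $H$ is an $R$-bimodule.

For $0\neq f\in R_m$, consider the exact sequence
\[
0\longrightarrow\mc R[-m]\xrightarrow{\ f\ }\mc R\longrightarrow\mc R/f\mc R\longrightarrow0 .
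\]
The last term has rank zero, so its components have no higher cohomology in large degree. The long exact sequence gives $fH_{n-m}=H_n$ for $n\gg0$.

The same conclusion holds for the bimodule $H'$ attached to the data of Remark~\ref{opposite}. Pullback along $\sigma^{-n}$ identifies $H_n$ with $H'_n$. It carries right multiplication by $f$ to left multiplication by $f'$, since the pullback of $f^{\sigma^n}\colon\mc R_n\to\mc R_{n+m}$ along $\sigma^{-n-m}$ is $f'\colon(\mc R'_n)^{\sigma^{-m}}\to\mc R'_{n+m}$. Hence $H_{n-m}f=H_n$ for $n\gg0$ as well. Lemmas~\ref{growth} and~\ref{bimodule} now show that $H_n=0$ for $n\gg0$.

The vanishing thus holds for the shifts of $\mc R$ and for modules of rank zero. By Corollary~\ref{devissage} it holds for every coherent module. In particular it holds for $\OO_X(-i)\otimes\mc M$ when $1\leq i\leq d$, so Mumford's theorem (b) shows that $\mc M_n$ is globally generated for $n\gg0$.
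\end{proof}

\begin{remark}
In \cite[Theorem~3.1(1)]{RS}, the conclusion of Proposition~\ref{ample-intro} is obtained when the orbits are merely dense. Our argument uses critical density and does not give that refinement, which is not needed for Theorem~\ref{mainthm}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\mc R$-modules and equivalences of categories}\label{modules}

We now pass from $\mc R$ to $R$ and identify the Goldie torsion and simple objects. For an $\mc R$-module $\mc M$, let $\Gamma\mc M=\bigoplus\coH^0(X,\mc M_n)$. This is a graded right $R$-module, and $\Gamma(\mc R[-a])\cong R[-a]$. The functor $\Gamma$ has a left adjoint $-\otimes_R\mc R$, which is right exact and sends $R[-a]$ to $\mc R[-a]$. Call a map of graded modules an \emph{eventual isomorphism} if it is bijective in all large degrees.

\begin{theorem}\label{equivalence}
The domain $R$ is left and right noetherian. The functors $\Gamma$ and $-\otimes_R\mc R$ induce inverse equivalences between $\rqgr\mc R$ and $\rqgr R$, and these categories do not depend on $\mc L$.
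\end{theorem}

\begin{proof}
By Theorem~\ref{ampleness}, $\Gamma$ takes exact sequences of coherent modules to sequences that are exact in large degree. Moreover, a coherent module $\mc M$ vanishes in large degree if $\Gamma\mc M$ does. Hence:
\begin{equation}\label{reflect}
\text{a map $\alpha$ in $\rgr\mc R$ is an eventual isomorphism if and only if $\Gamma\alpha$ is one.}
\end{equation}

Let $J$ be a graded right ideal of $R$. By Proposition~\ref{noetherian}, the submodule $J\mc R\subseteq\mc R$ is generated by finitely many homogeneous $f_i\in J$. Applying $\Gamma$ to the surjection $\bigoplus\mc R[-\deg f_i]\to J\mc R$ shows that $\sum f_iR$ equals $\Gamma(J\mc R)$ in large degree. Since $J$ lies between these two, it is finitely generated. So $R$ is right noetherian, and by Remark~\ref{opposite} it is left noetherian.

If $M\in\rgr R$, a finite free presentation of $M$ shows that $M\otimes_R\mc R$ is coherent and that the unit $M\to\Gamma(M\otimes_R\mc R)$ is an eventual isomorphism. If $\mc M\in\rgr\mc R$ and $a\gg0$, then $\mc M_{\geq a}$ is a quotient of some $\mc R[-a]^{\oplus s}$, by Theorem~\ref{ampleness}. Hence $\Gamma\mc M$ is finitely generated. Let $\epsilon\colon\Gamma\mc M\otimes_R\mc R\to\mc M$ be the counit. Then $\Gamma\epsilon$ is a left inverse of the unit of $\Gamma\mc M$, so $\epsilon$ is an eventual isomorphism by \eqref{reflect}.

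The functor $\Gamma$ clearly preserves eventual isomorphisms. So does $-\otimes_R\mc R$, by \eqref{reflect} and the property of the unit. The quotient categories are obtained by inverting the eventual isomorphisms, so the two functors descend to inverse equivalences. Independence of $\mc L$ was noted in Section~\ref{definitions}.
\end{proof}

\begin{lemma}\label{hom}
Let $\mc F$ and $\mc G$ be quasi-coherent sheaves and let $\mc M\subseteq\wt{\mc F}$ be a coherent submodule. Then the subsheaves $\ol{\mc M}_n\subseteq\mc F$ decrease for $n\gg0$ and, with restriction as the transition map,
\[
\Hom_{\rQgr\mc R}(\mc M,\wt{\mc G})=\varinjlim_n\Hom_X(\ol{\mc M}_n,\mc G).
\]
In particular, $\Hom_{\rQgr\mc R}(\mc R,\wt{k(x)})\neq0$ for each closed point $x$.
\end{lemma}

\begin{proof}
As $\mc M$ is noetherian, the left hand side is $\varinjlim\Hom_{\rGr\mc R}(\mc M_{\geq n},\wt{\mc G})$. For $n\gg0$ and $m\geq0$ we have $\ol{\mc M}_{n+m}=\ol{\mc M}_n\mc I_m^{\sigma^n}\subseteq\ol{\mc M}_n$. So a module map $\mc M_{\geq n}\to\wt{\mc G}$ is determined by its component in degree $n$. Conversely, the restrictions of any sheaf map $\ol{\mc M}_n\to\mc G$ to the subsheaves $\ol{\mc M}_{n+m}$ form a module map. This proves the formula. The last claim is the case $\ol{\mc M}_n=\mc I_n$, since the stalk $(\mc I_n)_x$ is nonzero and eventually constant.
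\end{proof}

A module $M\in\rgr R$ is \emph{Goldie torsion} if each of its homogeneous elements has nonzero annihilator; that is, if $M$ contains no shift of $R$. Every tail of $R$ contains a shift of $R$, so this property depends only on the image of $M$ in $\rqgr R$.

\begin{theorem}\label{GT}
The functor $\mc T\mapsto\Gamma\wt{\mc T}$ is an equivalence from the torsion coherent sheaves on $X$ to the Goldie torsion objects of $\rqgr R$.
\end{theorem}

\begin{proof}
Let $\mc M$ be coherent. If it has positive rank, then $\Gamma\mc M$ contains a shift of $R$ by Corollary~\ref{devissage}. If it has rank zero, then the map $\mc R[-a]\to\mc M$ defined by any $u\in(\Gamma\mc M)_a$ has a kernel of rank one. This kernel has nonzero sections, and they annihilate $u$. Thus the Goldie torsion objects correspond to the modules of rank zero. By Lemma~\ref{stable}, these are the objects $\wt{\mc T}$. Finally, Lemma~\ref{hom} gives $\Hom_{\rqgr\mc R}(\wt{\mc T},\wt{\mc T'})=\Hom_X(\mc T,\mc T')$.
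\end{proof}

\begin{corollary}\label{simples}
The map $x\mapsto\Gamma\wt{k(x)}$ is a bijection from the closed points of $X$ to the isomorphism classes of simple objects in $\rqgr R$. These objects are exactly the point modules in $\rqgr R$.
\end{corollary}

\begin{proof}
If $\mc M$ has positive rank and $x$ is a closed point, then $\mf m_x\mc M$ is a nonzero subobject, and it is proper by Nakayama's lemma. So simple objects have rank zero, and the first claim follows from Theorem~\ref{GT}.

By Lemma~\ref{hom}, the simple object $\Gamma\wt{k(x)}$ is a quotient of $R$ in $\rqgr R$. It therefore agrees in large degree with $R/J$ for some graded right ideal $J$. Its components are one-dimensional, so it is a point module in $\rqgr R$.

Conversely, let $M\in\rgr R$ have $\dim_kM_n=1$ for $n\gg0$. Every nonzero object of $\rqgr R$ is nonzero in all large degrees. Indeed, a coherent $\mc R$-module that is nonzero in $\rqgr\mc R$ has all its high components nonzero, and they are globally generated. So $M$ cannot have both a nonzero subobject and a nonzero quotient by that subobject. Thus $M$ is simple in $\rqgr R$.
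\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomological conditions}\label{cohomology}

The categories $\rQgr R$ and $\rQgr\mc R$ are locally noetherian. Such a category is determined by its noetherian objects \cite[Chapter~II]{Ga}, so Theorem~\ref{equivalence} extends to an equivalence between them. In this section, $\Hom$ and $\Ext$ without a subscript are taken in $\rQgr\mc R$. The \emph{cohomological dimension} is the supremum of the $i$ with $\Ext^i(\mc R,-)\neq0$. The \emph{homological dimension} is the supremum of the $i$ with $\Ext^i(-,-)\neq0$.

We use two standard properties of locally noetherian categories. Injectivity can be tested on the subobjects of a family of generators (Baer's criterion), and $\Ext^i(\mc M,-)$ commutes with directed unions when $\mc M$ is noetherian. Recall also that injective quasi-coherent sheaves compute the usual groups $\Ext_X^i$, and that their injectivity can be tested on stalks \cite[Section~II.7]{Ha}.

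\begin{lemma}\label{injective}
The exact functor $\mc G\mapsto\wt{\mc G}$, from quasi-coherent sheaves to $\rQgr\mc R$, preserves injectives. Consequently, $\Ext^i(\mc R,\wt{\mc G})=\varinjlim\Ext^i_X(\mc I_n,\mc G)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{ampleness}, the $\mc R[-a]$ with $a\geq0$ generate $\rQgr\mc R$. Let $\mc E$ be injective and let $\mc J\subseteq\mc R[-a]\subseteq\wt{\mc L_a^{-1}}$ be a submodule. By Lemma~\ref{hom}, a morphism $\mc J\to\wt{\mc E}$ comes from a sheaf map $\ol{\mc J}_n\to\mc E$. This extends to $\psi\colon\mc L_a^{-1}\to\mc E$, and $\wt\psi$ extends the given morphism to $\mc R[-a]$. So $\wt{\mc E}$ is injective. For the formula, apply Lemma~\ref{hom} to an injective resolution of $\mc G$.
\end{proof}

\begin{lemma}\label{sequence}
For each $a\geq0$ there is an exact sequence in $\rQgr\mc R$,
\begin{equation}\label{resolution}
0\longrightarrow\mc R[-a]\longrightarrow\wt{\mc L_a^{-1}}\longrightarrow\wt{\mc T_a}\longrightarrow0,
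\end{equation}
where $\mc T_a$ is an infinite direct sum of nonzero sheaves of finite length.
\end{lemma}

\begin{proof}
In degrees $n\geq a$, the quotient $\mc Q$ has $\ol{\mc Q}_n=\mc L_a^{-1}\otimes\OO_X/\mc I_{n-a}^{\sigma^a}$. These sheaves have finite support. Decomposing them by support writes $\mc Q_{\geq a}$ as a direct sum of submodules, one for each point $x$ of the infinite set $\bigcup_{j\geq a}Z_j$. Since the stalk of $\mc I_{n-a}^{\sigma^a}$ at $x$ is eventually constant, the summand at $x$ agrees in large degree with $\wt{\mc S_x}$ for a nonzero sheaf $\mc S_x$ of finite length. The quotient functor commutes with direct sums, so we may take $\mc T_a=\bigoplus_x\mc S_x$.
\end{proof}

\begin{theorem}\label{dimensions}
The cohomological dimension of $\rQgr R$ is at most $d$. If $X$ is smooth, its homological dimension is at most $d+1$.
\end{theorem}

\begin{proof}
Since $\OO_X/\mc I_n$ is supported at finitely many smooth points, $\Ext_X^i(\OO_X/\mc I_n,-)=0$ for $i>d$. Hence $\coH^i(X,\mc G)\to\Ext^i_X(\mc I_n,\mc G)$ is surjective for $i\geq d$ and any quasi-coherent $\mc G$. By Lemma~\ref{injective}, $\Ext^i(\mc R,\wt{\mc G})=0$ for $i>d$, and also $\Ext^d(\mc R,\wt{\mc T_a})=0$. Now \eqref{resolution} gives $\Ext^i(\mc R,\mc R[-a])=0$ for $i>d$. By Corollary~\ref{devissage} and Lemma~\ref{stable}, $\Ext^i(\mc R,\mc N)=0$ for $i>d$ and every noetherian $\mc N$. Taking directed unions, this holds for all $\mc N$.

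If $X$ is smooth, every quasi-coherent sheaf has an injective resolution of length at most $d$. By Lemma~\ref{injective}, so does every $\wt{\mc G}$. By \eqref{resolution}, each $\mc R[-a]$ has injective dimension at most $d+1$. The same filtrations and unions then give $\Ext^{d+2}(\mc M,\mc N)=0$ for noetherian $\mc M$ and arbitrary $\mc N$. By Baer's criterion, every $\mc N$ has injective dimension at most $d+1$.
\end{proof}

\begin{theorem}\label{H1}
The space $\Ext^1_{\rqgr R}(R,R)$ is infinite dimensional, and $R$ has no balanced dualizing complex.
\end{theorem}

\begin{proof}
Taking $a=0$ in \eqref{resolution} gives an exact sequence
\[
\Hom(\mc R,\wt{\OO_X})\longrightarrow\Hom(\mc R,\wt{\mc T_0})\longrightarrow\Ext^1(\mc R,\mc R).
\]
By Lemma~\ref{hom}, the first term is $\varinjlim\Hom_X(\mc I_n,\OO_X)$. A map $\mc I_n\to\OO_X$ is given by a rational function that is regular away from finitely many smooth points. As $d\geq2$, this function is regular, and hence constant. So the first term is $k$.

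The sheaf $\mc T_0$ contains an infinite direct sum of sheaves $k(x)$. By the last claim of Lemma~\ref{hom}, the middle term is infinite dimensional, and hence so is the last. The statement about dualizing complexes follows from (c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic flatness and parametrization}\label{further}

The three remaining parts of Theorem~\ref{mainthm} all come from the points at which $\mc I_n$ is not principal. Let $U=\Spec C$ be a non-empty open affine subset of $X$. Regard $\mc R(U)=\bigoplus\mc R_n(U)$ as a subspace of $K[t;\sigma]$. It is an $R_C$-module, with $C$ multiplying on the left and $R$ on the right. A $C$-module $M$ is \emph{generically flat} if $M[f^{-1}]$ is flat over $C[f^{-1}]$ for some $0\neq f\in C$.

\begin{theorem}\label{flatness}
For $n\gg0$, the $C$-module $\mc R_n(U)$ equals $CR_n$ and is not flat. The $R_C$-module $\mc R(U)$ is finitely generated and is not generically flat over $C$.
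\end{theorem}

\begin{proof}
The equality follows from Theorem~\ref{ampleness}. It implies finite generation, since each $\mc R_n(U)$ is a finitely generated $C$-module. By Lemma~\ref{points}, $U$ contains a point $x\in Z_j$ with $j\geq0$, and for $n>j$ the ideal $(\mc I_n)_x$ is not principal, hence not flat. The same argument applies to $\Spec C[f^{-1}]$ for every $f\neq0$.
\end{proof}

To show that $R$ is not strongly noetherian, we pass to a ring in which these points have become divisors. The set $\Sigma=U\cap\bigcup_{j\geq0}Z_j$ is infinite. For $x\in\Sigma$, let $v_x$ be the valuation of $K$ given by the order of vanishing at the smooth point $x$. Extend it to the rational function field $K(z)$ by $v_x(\sum a_iz^i)=\min_iv_x(a_i)$. A nonzero element of $K$ is a unit outside a proper closed set. So Lemma~\ref{points}(1) gives:
\begin{equation}\label{finite-character}
\text{if $0\neq h\in K(z)$, then $v_x(h)=0$ for all but finitely many $x\in\Sigma$.}
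\end{equation}

\begin{lemma}\label{PID}
The $C$-algebra $D=\{h\in K(z):v_x(h)\geq0\text{ for all }x\in\Sigma\}$ is a principal ideal domain.
\end{lemma}

\begin{proof}
Given a nonzero ideal $\mf a$, use \eqref{finite-character} to choose $0\neq f\in\mf a$ with $\sum_xv_x(f)$ minimal. Let $0\neq g\in\mf a$, and write $f$ and $g$ over a common denominator in $K[z]$. For large $N$, the numerators of $f$ and $z^Ng$ involve different powers of $z$. Hence $v_x(f+z^Ng)=\min\{v_x(f),v_x(g)\}$ for every $x$. As $f+z^Ng\in\mf a$, minimality forces $v_x(g)\geq v_x(f)$ for every $x$. Thus $g\in fD$.
\end{proof}

\begin{theorem}\label{not-strong}
The ring $R\otimes_kD$ is not right noetherian. Thus $R$ is not strongly noetherian.
\end{theorem}

\begin{proof}
Suppose that $R_D$ is right noetherian. The $R_D$-module $M=\mc R(U)\otimes_CD$ is finitely generated, so its $D$-torsion submodule is finitely generated. That submodule is therefore killed by a single nonzero $\delta\in D$. Each $M_n[\delta^{-1}]$ is now a finitely generated torsion-free module of rank one over the principal ideal domain $D[\delta^{-1}]$, and so is cyclic.

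Choose $x\in\Sigma$ with $v_x(\delta)=0$, and let $\kappa$ be the residue field of $v_x$ on $K(z)$. The composite $C\to D[\delta^{-1}]\to\kappa$ factors through $k(x)$. Hence
\[
\bigl(\mc R_n\otimes k(x)\bigr)\otimes_k\kappa\ \cong\ M_n[\delta^{-1}]\otimes_{D[\delta^{-1}]}\kappa
\]
has dimension at most one over $\kappa$. By Nakayama's lemma, $(\mc I_n)_x$ is principal for every $n$. This contradicts Lemma~\ref{points}(3).
\end{proof}

By Remark~\ref{opposite}, the strong noetherian property fails on the left as well.

We finish with the functors of point modules, defined as in \cite[Section~7]{RS}. For a commutative $k$-algebra $C$, let $\mc P(C)$ be the set of isomorphism classes of graded quotients $W$ of $R_C$ such that every $W_n$ with $n\geq0$ is flat of rank one over $C$. Let $\mc P_{\mathrm{qgr}}(C)$ be defined by imposing this condition only for $n\gg0$ and taking isomorphism classes in $\rQgr R_C$. A scheme \emph{parametrizes} the point modules in $\rgr R$, respectively $\rqgr R$, if it represents $\mc P$, respectively $\mc P_{\mathrm{qgr}}$.

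\begin{theorem}\label{no-moduli}
No scheme locally of finite type over $k$ represents $\mc P_{\mathrm{qgr}}$. If $R_1\neq0$, no such scheme represents $\mc P$.
\end{theorem}

\begin{proof}
The cyclic $R_K$-module $V=\bigoplus KR_n\subseteq K[t;\sigma]$ has $\dim_KV_n=1$ whenever $R_n\neq0$. It therefore defines an element of $\mc P_{\mathrm{qgr}}(K)$, and an element of $\mc P(K)$ if $R_1\neq0$. Suppose that the functor in question is represented by a scheme $Y$ locally of finite type. The resulting morphism $\Spec K\to Y$ extends to a non-empty open affine subset $U=\Spec C$ of $X$. So there is a cyclic module $W=wR_C$, with $\deg w=0$ and $W_n$ flat of rank one for $n\gg0$, such that $W\otimes_CK\cong V$ in $\rQgr R_K$.

The module $W\otimes_CK$ is cyclic, and no nonzero element of $V$ is killed by a tail of $R$. The isomorphism is therefore represented by a nonzero map $\phi\colon(W\otimes_CK)_{\geq n_0}\to V$. For each nonzero homogeneous $r\in R_{\geq n_0}$, write $\phi(wr)=\lambda_rr$ with $\lambda_r\in K$. Then $\lambda_{rs}=\lambda_r$ for every nonzero homogeneous $s\in R$. In the noetherian graded domain $R$, any two nonzero homogeneous elements have a nonzero homogeneous common right multiple. So $\lambda_r$ is a constant $\lambda$, and $\lambda\neq0$ because $\phi\neq0$.

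For $n\gg0$, the flat module $W_n$ embeds in the line $W_n\otimes_CK$, on which $\phi$ is injective. Thus $\phi$ maps $W_n$ isomorphically onto $\lambda CR_n=\lambda\mc R_n(U)$. Hence $\mc R_n(U)$ is flat for $n\gg0$, contradicting Theorem~\ref{flatness}.
\end{proof}

This completes the proof of Theorem~\ref{mainthm}.

\end{document}
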